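# A pointwise proof of the Onsager theorem for companion laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardos, Gwiazda, Świerczewska-Gwiazda, Titi and Wiedemann proved that a weak solution of a system of conservation laws satisfies its companion laws if it lies in the Besov–VMO class of order 1/3. We give a short, self-contained proof of this theorem at full strength. The proof works at one point and one scale, and uses no norm estimates, no duality and no convergence theorem. We deduce the version for bounded domains. As a complement, we extend the Duchon–Robert formula to general systems.

## 1. Statement and background

Let $\mathcal X\subset\mathbb R^N$ be open and let $\mathcal O\subset\mathbb R^n$ be convex. Let $G_1,\dots,G_N,B:\mathcal O\to\mathbb R^m$ and $Q:\mathcal O\to\mathbb R^N$ be of class $C^1$. If $\mathcal O$ is not open, derivatives are taken relative to $\mathcal O$. We assume throughout that

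$$
DQ_j=B\cdot DG_j\quad(1\le j\le N),\qquad B\text{ and }DG\text{ are Lipschitz.}\tag{H}
$$

Constants $C$ depend only on $G$, $B$ and the dimensions. By (H),

$$
|B(v)|+|DG(v)|\le C(1+|v|),\qquad |DQ(v)|\le C(1+|v|)^2.\tag{1}
$$

Hence $G(U)$ and $Q(U)$ are locally integrable for every $U\in L^3_{\rm loc}(\mathcal X;\mathcal O)$. Such a $U$ is a *weak solution* if $\sum_j\partial_j[G_j(U)]=0$ in the sense of distributions.

Let $\mathcal X_\varepsilon$ be the set of points at distance more than $\varepsilon$ from $\mathbb R^N\setminus\mathcal X$. For $X\in\mathcal X_\varepsilon$, write $\operatorname{avg}$ for the mean over the ball $\{Y:|Y-X|<\varepsilon\}$, and put

$$
\theta_\varepsilon(X)=\Big(\frac1\varepsilon\operatorname{avg}|U(Y)-U(X)|^3\Big)^{1/3}.
$$

**Theorem 1.** *Let $U\in L^3_{\rm loc}(\mathcal X;\mathcal O)$ be a weak solution. For all $0<\varepsilon\le1$ and $\psi\in C^1_c(\mathcal X_\varepsilon)$,*

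$$
\Big|\int Q(U)\cdot\nabla\psi\Big|\le C\int|\psi|\,\theta_\varepsilon^3+C\varepsilon^{1/3}\int|\nabla\psi|\,(1+|U|+\theta_\varepsilon)^3.\tag{2}
$$

*In particular, the companion law $\operatorname{div}Q(U)=0$ holds in the weak sense if*

$$
\liminf_{\varepsilon\to0}\int_K\theta_\varepsilon^3=0\qquad\text{for every compact }K\subset\mathcal X.\tag{3}
$$

This contains the main theorem of [1], Theorem 3.1. There $N=k+1$ and $m=n$, and $DB$ and $D^2G$ are bounded, which gives the Lipschitz conditions in (H) because $\mathcal O$ is convex. The hypothesis that $U$ lies locally in $\underline B^{1/3}_{3,VMO}$ says that $U\in L^3_{\rm loc}$ and that (3) holds with $\lim$ in place of $\liminf$. The growth conditions on $B$ and $Q$ assumed in [1] follow from (1). The global result, [1, Theorem 4.1], is proved in Section 3.

### Previous work

For the incompressible Euler equations, energy conservation above the Onsager exponent is due to Eyink [11] and Constantin–E–Titi [5]. It was refined by Duchon–Robert [10] and by Cheskidov–Constantin–Friedlander–Shvydkoy [4]. Condition (3) comes from Fjordholm–Wiedemann [13].

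Non-quadratic fluxes were treated by Feireisl–Gwiazda–Świerczewska-Gwiazda–Wiedemann [12]. General systems were treated by Gwiazda–Michálek–Świerczewska-Gwiazda [14], and then in [2] and [1]. Dębiec [7] extended the result to $C^{1,\gamma}$ fluxes.

The proofs for general systems known to me are those in [14, 2, 1, 7]. Each mollifies the equation and then takes four steps:

- (a) a norm estimate for the gradient of the mollified solution $U_\varepsilon$;
- (b) a lemma estimating the commutator $G(U)_\varepsilon-G(U_\varepsilon)$ in the dual norm;
- (c) the pairing of (a) and (b) in the error terms;
- (d) a separate proof that $Q(U_\varepsilon)\to Q(U)$, by dominated convergence or Vitali's theorem.

The papers [1, 2] also construct an extension operator.

### What is new

We replace steps (a)–(d) by one pointwise statement: there is a $C^1$ vector field $J$ with

$$
|\operatorname{div}J|\le C\theta_\varepsilon^3,\qquad |J-Q(U)|\le C\varepsilon^{1/3}(1+|U|+\theta_\varepsilon)^3.\tag{4}
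$$

Beyond calculus, its proof needs only the trivial size bound for a convolution and the comparison of means over one ball. It does not even use that mollifications converge. The integrand of hypothesis (3) appears directly in (4), so one integration finishes the proof. The argument also gives the fixed-scale inequality (2), which holds for every $L^3_{\rm loc}$ weak solution and is not in [14, 2, 1, 7].

The ingredients have precedents. The mollification and the cancellation behind the exponent 1/3 are those of [5, 12], and pointwise Taylor bounds occur inside the earlier proofs of (b). The field $J$ is modelled on the relative entropy flux of Dafermos and DiPerna (see [6]). A similar correction is used for the eikonal equation in [8], and a fixed-scale decomposition of the Euler dissipation appears in [9]. The contribution of Section 2 is a shorter and more elementary route from that cancellation to the general theorem.

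Section 4 gives a second argument that has no commutator estimate at all. It needs extra hypotheses, and Theorem 1 does not depend on it.

## 2. Proof of Theorem 1

Fix a smooth $\rho\ge0$ with integral 1, supported in the unit ball. Put $\rho_\varepsilon=\varepsilon^{-N}\rho(\cdot/\varepsilon)$ and $\bar f=\rho_\varepsilon*f$. Since $\rho_\varepsilon+\varepsilon|\nabla\rho_\varepsilon|\le C\varepsilon^{-N}$, every $f\in L^1_{\rm loc}(\mathcal X)$ satisfies

$$
|\bar f(X)|+\varepsilon|\nabla\bar f(X)|\le C\operatorname{avg}|f|,\qquad X\in\mathcal X_\varepsilon.\tag{5}
$$

**The field.** On $\mathcal X_\varepsilon$ define

$$
u=\bar U,\qquad r_j=\overline{G_j(U)}-G_j(u),\qquad J_j=Q_j(u)+B(u)\cdot r_j .
$$

Here $u$ takes values in $\mathcal O$ by convexity. The equation gives $\sum_j\partial_j[G_j(u)+r_j]=0$, and (H) gives $\partial_j[Q_j(u)]=B(u)\cdot\partial_j[G_j(u)]$. The product rule therefore leaves a single term:

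$$
\operatorname{div}J=\sum_j\partial_j[B(u)]\cdot r_j.\tag{6}
$$

**The bound at a point.** Fix $X\in\mathcal X_\varepsilon$, and put $a=U(X)$ and $\delta=\varepsilon^{1/3}\theta_\varepsilon(X)$. Thus $\delta$ is the cubic mean of $|U-a|$ over the ball, so

$$
\operatorname{avg}|U-a|\le\delta,\qquad \operatorname{avg}|U-a|^2\le\delta^2 .
$$

Averaging commutes with affine maps. Hence $r$ is unchanged if $G$ is replaced by its Taylor remainder at $a$:

$$
r=\overline{R(U)}-R(u),\qquad R(v)=G(v)-G(a)-DG(a)(v-a),\qquad |R(v)|\le C|v-a|^2.
$$

Apply (5) to $f=U-a$ and then to $f=R(U)$. At the point $X$ we get

$$
|u-a|+\varepsilon|\nabla u|\le C\delta,\qquad |r|\le C\delta^2 .
$$

Since $B$ is Lipschitz, (6) and (1) now give

$$
|\operatorname{div}J|\le C\,\frac{\delta^3}{\varepsilon},\qquad
|J-Q(a)|\le|Q(u)-Q(a)|+|B(u)|\,|r|\le C(1+|a|+\delta)^2\,\delta .
$$

This implies (4), because $\delta=\varepsilon^{1/3}\theta_\varepsilon\le\theta_\varepsilon$.

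**Conclusion.** Integration by parts gives

$$
\int Q(U)\cdot\nabla\psi=\int\big(Q(U)-J\big)\cdot\nabla\psi-\int\psi\operatorname{div}J,
$$

so (4) implies (2). Now assume (3) and let $\psi\in C_c^1(\mathcal X)$. The right side of (2) tends to zero along the sequence of $\varepsilon$ given by (3) for $K=\operatorname{supp}\psi$. The left side does not depend on $\varepsilon$, so it is zero. ∎

**Remarks.**

1. We used the standard fact that the mean of an integrable function with values in a convex subset of $\mathbb R^n$ lies in that set. The set need not be open or closed. If the mean were outside it, some hyperplane through the mean would have the set on one side. The function would then lie in that hyperplane almost everywhere, and one inducts on the dimension.

2. If the lower limits in (3) are merely finite, then (2) gives $|\int Q(U)\cdot\nabla\psi|\le C_K\|\psi\|_\infty$ for $\psi$ supported in $K$, where $C_K$ is $C$ times the lower limit for $K$. So $\operatorname{div}Q(U)$ is a Radon measure.

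## 3. Bounded domains

Let $\mathcal X=\Omega\times(0,T)$, where $\Omega\subset\mathbb R^k$ is bounded and open. Write $X=(x,t)$ and $Q=(q,\eta)$, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Put

$$
\beta(h)=\frac1h\int_0^T\!\!\int_{\{x\in\Omega:\ h/4\le d(x)\le h/2\}}|q(U)\cdot\nabla d|\,dx\,dt .
$$

**Theorem 2.** *Let $U\in L^3_{\rm loc}(\mathcal X;\mathcal O)$ be a weak solution satisfying (3) and $\liminf_{h\to0}\beta(h)=0$. Suppose that $\eta(U(\cdot,t))\in L^1(\Omega)$ for almost every $t$. Then*

$$
e(t)=\int_\Omega\eta(U(x,t))\,dx
$$

*is equal to a constant almost everywhere.*

This contains [1, Theorem 4.1], where $\nabla d(x)$ is written $-n(\sigma(x))$. The interior hypothesis of that theorem implies (3), because small balls centred in a compact set $K$ all lie in one cylinder $\Omega_1\times(0,T)$ with $\Omega_1\Subset\Omega$. The integrability of $\eta(U(\cdot,t))$ is implicit in [1], since $e$ must be defined. We need no regularity of $\partial\Omega$. The proof is the usual cutoff argument [3, 1].

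*Proof.* The function $\varphi_h=\min\{1,(4d/h-1)_+\}$ is Lipschitz and has compact support in $\Omega$. Since $Q(U)\in L^1_{\rm loc}$, the companion law from Theorem 1 extends by approximation to the test functions $\varphi_h(x)\chi(t)$ with $\chi\in C_c^1(0,T)$. So $e_h(t)=\int_\Omega\varphi_h\,\eta(U)\,dx$ has distributional derivative

$$
e_h'(t)=\int_\Omega q(U)\cdot\nabla\varphi_h\,dx,\qquad\text{and hence}\qquad \|e_h'\|_{L^1(0,T)}\le4\beta(h).
$$

Choose $h_i\to0$ with $\beta(h_i)\to0$. For $s,t$ outside a null set, we have $|e_{h_i}(t)-e_{h_i}(s)|\le4\beta(h_i)$ for all $i$. Also $e_{h_i}\to e$ almost everywhere, by dominated convergence in $x$. Hence $e(t)=e(s)$ for $s,t$ outside a null set. ∎

Boundedness of $\Omega$, announced in the title of [1] and used in its proof, cannot simply be dropped. On $\Omega=(0,\infty)$, regard $\partial_tU_1+\partial_xU_2=0$ as its own companion law. Take $U=(tf'(x),-f(x))$, where $f$ is smooth, vanishes near $0$ and equals $1$ for large $x$. All the other hypotheses hold, but $e(t)=t$.

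## 4. Complement: a two-point formula

For $a,b\in\mathcal O$, define

$$
E_j(a,b)=Q_j(b)-Q_j(a)-\tfrac12\big(B(a)+B(b)\big)\cdot\big(G_j(b)-G_j(a)\big).
$$

This is the error of the trapezoid rule for $\int_a^bB\cdot dG_j$. Such expressions are familiar from the theory of weak shocks and of entropy-conservative difference schemes [6, 15].

For the incompressible Euler equations, take $B=(v,\,p-|v|^2/2)$. Then $E$ has time component zero and spatial part $\frac14|w|^2w$, where $w$ is the velocity increment. The next formula is therefore the analogue of that of Duchon and Robert [10]; compare also [13]. To my knowledge it has not been stated for general systems.

**Proposition 3.** *For every weak solution $U\in L^3_{\rm loc}(\mathcal X;\mathcal O)$, the functions*

$$
D_\varepsilon(X)=\int\nabla\rho_\varepsilon(X-Y)\cdot E\big(U(X),U(Y)\big)\,dY
$$

*converge to $\operatorname{div}Q(U)$ in the sense of distributions as $\varepsilon\to0$.*

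*Proof.* Abbreviate $B(U)\in L^3_{\rm loc}$, $G(U)\in L^{3/2}_{\rm loc}$ and $Q(U)\in L^1_{\rm loc}$ to $B$, $G$ and $Q$, and sum over $j$. Expand $E$. The terms independent of $Y$ integrate to zero, so

$$
D_\varepsilon=\partial_j\overline{Q_j}-\tfrac12\,\partial_j\overline{B\cdot G_j}+\tfrac12\,\partial_j\overline B\cdot G_j-\tfrac12\,B\cdot\partial_j\overline{G_j}.
$$

By the equation, the last term vanishes and $\partial_j\overline B\cdot G_j=\partial_j(\overline B\cdot G_j)$. Hence

$$
D_\varepsilon=\partial_j\Big[\overline{Q_j}+\tfrac12\big(\overline B\cdot G_j-\overline{B\cdot G_j}\big)\Big].
$$

The bracket tends to $Q_j$ in $L^1_{\rm loc}$. ∎

Suppose in addition that $DB$ is Lipschitz and $DG$ is bounded. With $w=b-a$, (H) gives

$$
E_j(a,b)=\int_0^1\Big[B(a+sw)-\tfrac12\big(B(a)+B(b)\big)\Big]\cdot DG_j(a+sw)\,w\,ds .
$$

The integrand equals $(s-\frac12)\,DB(a)w\cdot DG_j(a)w+O(|w|^3)$, and $s-\frac12$ has integral zero. Thus $|E(a,b)|\le C|b-a|^3$, and so $|D_\varepsilon|\le C\theta_\varepsilon^3$. Under (3), Proposition 3 then gives $\operatorname{div}Q(U)=0$.

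This second argument does not reach the full strength of Theorem 1. The data $\mathcal O=(-1,1)$, $G(v)=v$, $B(v)=|v|^{3/2}$ and $Q(v)=\frac25v|v|^{3/2}$ satisfy (H), but $E(0,b)=-b^{5/2}/10$ for $b>0$, which is not cubic. For the general case one uses the proof in Section 2.
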